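\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage{times}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\card}{{\rm card}}
\newcommand{\FS}{{\rm FS}}
\def\A{\mathbb{A}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}

\title{On ultra monochromatic factorizations and a short proof of the finite sums theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Luca and Zamboni showed that if $\A$ is a finite alphabet and $\varphi$ is a finite coloring of $\A^+$, then the subshift generated by almost any infinite word over $\A$ contains a word with a $\varphi$-ultra monochromatic factorization. This statement is equivalent to Hindman's finite sums theorem, which their proof quotes. We give a short proof from first principles, Hindman's theorem included. It works with decreasing sequences of sets of integers obeying one rule, the rule obeyed by the occurrences of the prefixes of a recurrent word. It uses no ultrafilters, no Zorn's lemma, no block sequences and no other result of Ramsey theory. The shift invariant version for periodic words follows in a few more lines.
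\end{abstract}

\journal{}

\end{frontmatter}

\section{Introduction and preliminaries}

For a non-empty alphabet $\A$, write $\A^+$ for the set of non-empty finite words over $\A$ and $\A^\omega$ for the set of infinite words $x=x_0x_1x_2\cdots$. A {\em finite coloring} of a set is a map from it to a finite set $C$. The following notion is due to de Luca and Zamboni \cite{DZ}.

\begin{defn}
Let $\varphi:\A^+\rightarrow C$ be a finite coloring. A factorization $x=V_0V_1V_2\cdots$ of $x\in\A^\omega$ into blocks $V_i\in\A^+$ is $\varphi$-{\em ultra monochromatic} if $\varphi$ takes a single value on all the words $V_{i_1}V_{i_2}\cdots V_{i_r}$, where $r\geq 1$ and $i_1,\ldots,i_r$ are distinct indices listed in any order.
\end{defn}

For instance, if words are colored by the parity of their length, then $a^\omega=aa\cdot aa\cdot aa\cdots$ is ultra monochromatic, whereas $a^\omega=a\cdot a\cdot a\cdots$ is not.

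The main result announced in \cite{DZ} (Corollary 1 there) says that for finite $\A$ and any finite coloring $\varphi$, almost every $x\in\A^\omega$ has a word in its subshift with a $\varphi$-ultra monochromatic factorization. It is obtained from Hindman's finite sums theorem \cite{H}. Conversely, on coloring each word according to its length one recovers Hindman's theorem (cf.\ \cite[Theorem 4]{DZ}). The whole difficulty therefore lies in that theorem, and a simpler proof of the result has to be a simpler proof of Hindman's theorem.

The known short proofs are of two kinds. Those of the first kind rest on a general existence theorem. Galvin and Glazer construct a compact semigroup of ultrafilters and find an idempotent in it by the Ellis--Numakura lemma (see \cite{HS}). Furstenberg and Weiss \cite{FW} use the Auslander--Ellis theorem of topological dynamics. The proofs of the second kind, by Baumgartner \cite{Bau} and Towsner \cite{To2}, are elementary. They pass to finite unions of sets and repeatedly construct and thin out infinite sequences of disjoint blocks. The most economical version known to us is the case $k=1$ of Hubi\v{c}ka's recent proof of Gowers's $\mathrm{FIN}_k$ theorem \cite{Hu}, which adapts Baumgartner's argument and has four recursive constructions of block sequences.

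The proof in Section~\ref{sec:main} is elementary as well, and it stays within the integers. We choose one decreasing sequence of sets by minimizing a number of factors, compare it with two sequences given by explicit formulas, and read off the finite sums. The only fact quoted for this purpose is that a sequence of infinite words over a finite alphabet has a convergent subsequence. The outline of the argument is inherited from the works above, and the debts are itemized at the end of that section. In Section~\ref{sec:shift} we treat shift invariant factorizations.

We now fix the remaining notation. Let $\nats^+=\{1,2,\ldots\}$. For a sequence $(n_i)_{i\geq 0}$ in $\nats^+$, let $\FS((n_i)_{i\geq 0})$ be the set of sums $\sum_{i\in F}n_i$ over non-empty finite sets $F$ of indices. For an infinite word $x$ put $x[i,j)=x_ix_{i+1}\cdots x_{j-1}$; this is the empty word when $i=j$. The shift is $T(x)=x_1x_2\cdots$. We give $\A^\omega$ the product topology, and the {\em subshift} $\Omega(x)$ generated by $x$ is the closure of $\{T^n(x)\mid n\geq 0\}$. When $d=\card(\A)$ is finite, the {\em Bernoulli measure} $\mu$ makes the letters of $x$ independent, each value having probability $1/d$.

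\section{Main results}\label{sec:main}

\begin{defn}
A {\em scale} is a sequence $D=(D_k)_{k\geq 0}$ of non-empty sets $\nats^+\supseteq D_0\supseteq D_1\supseteq\cdots$ such that, for every $k\geq 0$,
\begin{equation}\label{rule}\tag{$*$}
n\in D_k\ \mbox{ and }\ m\in D_{n+k}\quad\Longrightarrow\quad n+m\in D_k.
\end{equation}
A {\em subscale} of $D$ is a scale $E$ with $E_k\subseteq D_k$ for all $k$.
\end{defn}

The constant sequence $\nats^+,\nats^+,\ldots$ is a scale. The definition is modeled on the next example.

\begin{example}\label{ex}
{\em For an infinite word $w$, the sets
\[R_k=\{n\geq 1\mid w[n,n+k)=w[0,k)\}\]
decrease and satisfy \eqref{rule}. Indeed, if $n\in R_k$ and $m\in R_{n+k}$, then
\[w[m+n,m+n+k)=w[n,n+k)=w[0,k).\]
So they form a scale as soon as they are all non-empty.}
\end{example}

Fix a finite set $C$ and a word $z\in C^\omega$. Given a second word $w\in C^\omega$, we consider the occurrences $R_k$ of its prefixes in $w$ itself, as above, and their occurrences in $z$,
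\[O_k=\{n\geq 1\mid z[n,n+k)=w[0,k)\}.\]
The sets $O_k$ also decrease.

\begin{lemma}\label{min}
There exist a scale $D$ and a word $w\in C^\omega$ such that $E_k\cap O_k\neq\emptyset$ for every subscale $E$ of $D$ and every $k\geq 0$.
\end{lemma}

\begin{proof}
For $S\subseteq\nats^+$ let $W_k(S)=\{z[n,n+k)\mid n\in S\}$, a subset of the finite set $C^k$. We choose $D_0,D_1,\ldots$ in turn. Among the scales whose first $k$ terms are $D_0,\ldots,D_{k-1}$, take one whose next term $S$ makes $\card(W_k(S))$ least, and put $D_k=S$. Every initial segment of $D$ then begins some scale. Each requirement on a scale involves only finitely many terms, so $D$ is a scale.

Pick $p_l\in D_l$ for each $l$, and let $w$ be the limit of a convergent subsequence of $(T^{p_l}(z))_{l\geq 0}$. For each $k$ there is $l\geq k$ with $z[p_l,p_l+k)=w[0,k)$. As $p_l\in D_k$, we have $w[0,k)\in W_k(D_k)$.

Now let $E$ be a subscale of $D$ and let $k\geq 0$. The sequence
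\[D_0,\ldots,D_{k-1},E_k,E_{k+1},\ldots\]
is a scale. It clearly decreases; \eqref{rule} holds at indices $\geq k$ because it holds for $E$, and at indices $<k$ because it holds for $D$ and $E_j\subseteq D_j$ for all $j$. By the choice of $D_k$, the inclusion $W_k(E_k)\subseteq W_k(D_k)$ must be an equality. Hence $w[0,k)\in W_k(E_k)$, that is, $E_k$ meets $O_k$.
\end{proof}

\begin{lemma}\label{both}
For the word $w$ of Lemma~\ref{min}, one has $O_k\cap R_k\neq\emptyset$ for every $k\geq 0$.
\end{lemma}

\begin{proof}
Every set $D_j\cap O_j$ is non-empty, by Lemma~\ref{min} with $E=D$. Hence the sets
\[E_k=\{s+m\mid s\in D_k,\ m\in D_{s+k}\cap O_{s+k}\}\]
are non-empty. They decrease, and $E_k\subseteq D_k$ by \eqref{rule}. To check \eqref{rule} for $E$, take $n\in E_k$ and an element $s+m$ of $E_{n+k}$, with $s\in D_{n+k}$ and $m\in D_{n+s+k}\cap O_{n+s+k}$. Then $n+s\in D_k$ by \eqref{rule} for $D$, and so $(n+s)+m\in E_k$. Thus $E$ is a subscale of $D$.

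By Lemma~\ref{min}, for each $k$ there are $s\in D_k$ and $m\in O_{s+k}$ with $s+m\in O_k$. The last two conditions give
\[w[s,s+k)=z[m+s,m+s+k)=w[0,k),\]
so $s\in D_k\cap R_k$. The sets $D_k\cap R_k$ are therefore non-empty, and by Example~\ref{ex} they too form a subscale of $D$. By Lemma~\ref{min} again, $D_k\cap R_k$ meets $O_k$.
\end{proof}

\begin{thm}[Hindman]\label{Hin}
Every finite coloring $\chi:\nats^+\rightarrow C$ is constant on $\FS((n_i)_{i\geq 0})$ for some sequence $(n_i)_{i\geq 0}$ in $\nats^+$.
\end{thm}

\begin{proof}
Let $z_n=\chi(n)$ for $n\geq 1$, with $z_0\in C$ arbitrary, and let $w$ be as above. By Lemma~\ref{both} we may choose successively
\[n_i\in O_{k_i}\cap R_{k_i},\qquad\mbox{where }k_i=1+n_0+\cdots+n_{i-1}.\]
We show that $z_t=w_t=w_0$ for each finite sum $t$, by induction on the largest index $i$ used in $t$. Write $t=n_i+s$, where $s$ is $0$ or a finite sum of earlier terms. In both cases $w_s=w_0$ and $s<k_i$. Then $z_t=w_s$ because $n_i\in O_{k_i}$, and $w_t=w_s$ because $n_i\in R_{k_i}$.
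\end{proof}

(If a strictly increasing sequence is wanted, add up the $n_i$ in sufficiently long consecutive groups.) We can now prove the theorem of de Luca and Zamboni.

\begin{thm}\label{main}
Let $\A$ be a finite alphabet. For $\mu$-almost every $x\in\A^\omega$ and every finite coloring $\varphi:\A^+\rightarrow C$, some $y\in\Omega(x)$ has a $\varphi$-ultra monochromatic factorization.
\end{thm}

\begin{proof}
Fix $a\in\A$ and let $d=\card(\A)$. For $k\geq 1$, the probability that none of the $N$ words $x[jk,jk+k)$, $0\leq j<N$, equals $a^k$ is $(1-d^{-k})^N$, which tends to $0$ as $N\rightarrow\infty$. So almost every $x$ contains all the powers $a^k$ as factors, and for such $x$ the word $y=a^\omega$ lies in $\Omega(x)$.

Given $\varphi$, apply Theorem~\ref{Hin} to $\chi(n)=\varphi(a^n)$ and write $y=a^{n_0}\cdot a^{n_1}\cdot a^{n_2}\cdots$. A product of blocks with distinct indices, in any order, equals $a^t$ with $t\in\FS((n_i)_{i\geq 0})$. All these products thus have the same color.
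\end{proof}

We close the section by saying where the ideas come from. A scale generates an idempotent filter; such filters have been used in place of ultrafilters by Papazyan \cite{Pa}, Towsner \cite{To1}, and Di Nasso and Tachtsis \cite{DT}. Meeting every subscale is the analogue of Baumgartner's largeness \cite{Bau}. The word $w$ plays the part of Hubi\v{c}ka's large shift-colouring, and the plan of proving first that $w$ recurs, and then that it recurs at positions where it occurs in $z$, corresponds to \cite[Section 5]{Hu}. The sums $s+m$ in Lemma~\ref{both} are a closed form of Baumgartner's pairing argument. The two subscales in that lemma also mirror the two steps of the Ellis--Numakura lemma, as they are separated in \cite[Section 3]{To1}. The deduction of Theorem~\ref{Hin} from Lemma~\ref{both} is that of Furstenberg and Weiss \cite{FW}, and the reduction of Theorem~\ref{main} to the word $a^\omega$ is from \cite{DZ}.

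What we have not seen elsewhere is the rule \eqref{rule} with its explicit index $n+k$, and the saving comes from it. Since this index is the same for all scales, a subscale can be spliced onto an initial segment of $D$, and $D$ can be intersected term by term with the sets $R_k$. The splicing reduces Zorn's lemma, or the diagonalization through nested block sequences, to choosing the least of finitely many numbers at each stage. The pairing argument and the first of Baumgartner's two selections, each an infinite recursion in \cite{Hu}, become the two formulas $E_k$ and $D_k\cap R_k$. No compact semigroup has to be built, and no order among supports has to be tracked. The gain is in simplicity only: Lemma~\ref{min} quantifies over all scales, and we claim nothing about the logical strength of Hindman's theorem.

\section{Shift invariant factorizations}\label{sec:shift}

Following \cite{DZ}, call a $\varphi$-ultra monochromatic factorization $x=V_0V_1V_2\cdots$ {\em shift invariant} if, for each $j\geq 1$, cutting $T^j(x)$ into blocks of lengths $|V_0|,|V_1|,\ldots$ again gives a $\varphi$-ultra monochromatic factorization. The next statement is \cite[Theorem 8]{DZ}, where it is proved once by the partition regularity of IP sets and once by the Milliken--Taylor theorem. A single application of Theorem~\ref{Hin} to a product coloring is enough.

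\begin{thm}
Let $\A$ be any alphabet, $u\in\A^+$, and $\varphi:\A^+\rightarrow C$ a finite coloring. Then $x=u^\omega$ has a shift invariant $\varphi$-ultra monochromatic factorization.
\end{thm}

\begin{proof}
Put $p=|u|$ and $u_j=x[j,j+p)$ for $j\geq 0$, so that $T^j(x)=u_j^\omega$ and $u_{j+p}=u_j$. Apply Theorem~\ref{Hin} to
\[\chi(n)=\bigl(\varphi(u_0^n),\ldots,\varphi(u_{p-1}^n)\bigr)\in C^p.\]
For every $j\geq 0$, the color $\varphi(u_j^t)$ is then the same for all $t\in\FS((n_i)_{i\geq 0})$. Hence
\[T^j(x)=u_j^{n_0}\cdot u_j^{n_1}\cdot u_j^{n_2}\cdots\]
is $\varphi$-ultra monochromatic, and the block lengths $pn_i$ do not depend on $j$.
\end{proof}

\end{document}
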